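# A short proof of the double cap theorem by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a measurable subset of $S^2$ with no two orthogonal points has density at most $1-1/\sqrt2=0.29289\ldots$ This implies the computer-assisted bound $0.2953$ of Czifra, Dúcz, Matolcsi, Varga and Zsámboki. The proof works in every dimension and recovers the recent sharp inequality of Ibiapina, Gomes, Pio, Belo and Ferreira. It consists of one application of the second derivative test to an explicit function on $SL(n,\mathbb R)$.

## 1. Introduction

Let $\sigma$ be the uniform probability measure on the unit sphere $S=S^{n-1}\subset\mathbb R^n$, where $n\ge3$. Witsenhausen [9] asked for the supremum $\alpha_n$ of $\sigma(A)$ over measurable sets $A\subset S$ that contain no two orthogonal vectors.

For $0\le r\le\pi/2$, the double cap $C_r=\{x\in S:|x_n|>\cos r\}$ has measure
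$$V(r)=c\int_0^r\sin^{n-2}\theta\,d\theta,$$
where $c$ is determined by $V(\pi/2)=1$. For $n=3$ we have $V(r)=1-\cos r$. The set $C_{\pi/4}$ has no orthogonal pair, so $\alpha_n\ge V(\pi/4)$. Kalai's double cap conjecture [8, Conjecture 2.8] asserts that equality holds.

### Previous results

Witsenhausen proved $\alpha_3\le1/3$. This bound was lowered successively to:

- $0.313$, by DeCorte and Pikhurko [4];
- $0.30153$, by DeCorte, de Oliveira Filho and Vallentin [3];
- $0.2977$, by Bekker, Kuryatnikova, de Oliveira Filho and Vera [1];
- $0.2953$, by Czifra, Dúcz, Matolcsi, Varga and Zsámboki [2].

The proof in [2] uses a configuration of 33 antipodal pairs, found by a large computer search, and a linear programming certificate checked by computer.

In October 2026, Ibiapina, Gomes, Pio, Belo and Ferreira [7] proved the conjecture in all dimensions by establishing the following inequality. For spherically convex sets it goes back to Gao, Hug and Schneider [5].

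**Theorem.** *Let $A,B\subset S$ be measurable sets with $x\cdot y\ne0$ for all $x\in A$ and $y\in B$. If $\sigma(A)=V(r)$, then $\sigma(B)\le V(\pi/2-r)$.*

Taking $B=A$ gives $V(r)\le V(\pi/2-r)$, hence $r\le\pi/4$. This yields the main theorem of [2] with the optimal constant.

**Corollary.** *We have $\alpha_n=V(\pi/4)$. In particular, $\alpha_3=1-1/\sqrt2<0.2953$.*

### What is new

The contribution of this note is a simpler proof of the Theorem. It is self-contained and uses no computer and no harmonic analysis.

The proof in [7] studies the unknown optimal trade-off between $\sigma(A)$ and $\sigma(B)$. It has five stages:

1. Optimal pairs exist, by compactness of the Funk transform and a density-point argument.
2. The optimal profile is continuous and concave, so it has second-order expansions almost everywhere.
3. An optimal pair is deformed by $(g,g^{-T})$ with $g\in SL(n,\mathbb R)$. A positivity-preserving contraction of the second variation gives a matrix inequality.
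4. Optimizers with isotropic second moments are excluded, using analyticity and higher-order Taylor expansions.
5. A moment bound for caps gives an almost-everywhere differential inequality for the profile, which is then integrated.

We use two ideas that appear in [7]: the second variation under $(g,g^{-T})$, expressed through the second moments of the set, and the moment bound for caps.

The new step is to apply a maximum principle to the deformations of *one arbitrary compact pair*, comparing directly with the explicit profile of caps. As $g\to\infty$, the smaller of the two deformed measures tends to zero. The maximization therefore takes place in a compact set of matrices, and stages 1 and 2 and the integration in stage 5 are not needed. Adding the term $\varepsilon\|g\|^2$, as in the classical proof of the weak maximum principle [6, Theorem 3.1], removes stage 4. Stage 3 becomes a computation of the Laplacians of three elementary functions.

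We do not reprove the uniqueness and stability results of [7]. That paper also reports a Lean formalization based on a different argument, which we have not examined. The comparison above is with its written proof.

## 2. Two lemmas

Define $h:[0,1]\to[0,1]$ by
$$h(V(r))=1-V(\pi/2-r)=c\int_0^r\cos^{n-2}\theta\,d\theta .$$
The function $h$ is continuous on $[0,1]$ and smooth on $(0,1)$, and $h(0)=0$. For $n=3$ it is $h(a)=\sqrt{2a-a^2}$. The Theorem says that
$$h(\sigma(A))+\sigma(B)\le1. \tag{1}$$

**Lemma 1.** *Let $E\subset S$ have measure $a\in(0,1)$, and suppose that $\lambda=\int_E(nx_n^2-1)\,d\sigma$ is nonnegative. Then*
$$(n-2)\lambda\,h'(a)+\lambda^2h''(a)\ge0 .$$

*Proof.* Write $a=V(r)$. The sets $C_r\setminus E$ and $E\setminus C_r$ have equal measure, and $x_n^2$ is larger at every point of the first than at every point of the second. Hence
$$\lambda\le m:=\int_{C_r}(nx_n^2-1)\,d\sigma=c\int_0^r(n\cos^2\theta-1)\sin^{n-2}\theta\,d\theta=c\cos r\,\sin^{n-1}r .$$
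Since $da/dr=c\sin^{n-2}r$, the chain rule gives
$$h'(a)=\cot^{n-2}r>0,\qquad \frac{h''(a)}{h'(a)}=-\frac{n-2}{\sin r\cos r}\cdot\frac1{c\sin^{n-2}r}=-\frac{n-2}{m}.$$
The expression in the lemma therefore equals $(n-2)\,h'(a)\,\lambda\,(1-\lambda/m)$, which is nonnegative. ∎

For $g\in SL(n,\mathbb R)$, write $\|g\|^2=\sum_{i,j}g_{ij}^2$ and $g^{-T}=(g^{-1})^T$. The group acts on subsets of $S$ by
$$g[E]=\{gx/|gx|:x\in E\}.$$
For compact $E$ we have
$$\sigma(g[E])=\int_E|gx|^{-n}\,d\sigma(x). \tag{2}$$
Indeed, $g$ preserves volume and maps $\{\rho x:x\in E,\ 0\le\rho\le1/|gx|\}$ onto $\{\rho y:y\in g[E],\ 0\le\rho\le1\}$. Computing both volumes in polar coordinates gives (2). In particular, $\sigma(g[E])$ is a smooth function of $g$, and we may differentiate under the integral sign.

We will differentiate along a single $n$-parameter family of matrices. Write $x=(x',x_n)$ with $x'\in\mathbb R^{n-1}$. For $p=(v,t)\in\mathbb R^{n-1}\times(0,\infty)$, define $T_p\in SL(n,\mathbb R)$ by
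$$T_px=t^{-1/n}\,(x'+x_nv,\ tx_n),\qquad\text{so that}\qquad T_p^{-T}x=t^{1/n-1}\,(tx',\ x_n-v\cdot x').$$
At $p=e_n=(0,1)$ we have $T_p=I$.

**All derivatives in $p$ below are evaluated at $p=e_n$.** For a smooth function $f(p)$, put
$$Lf=\Delta f-(n-2)\,\partial_tf,$$
where $\Delta$ is the ordinary Laplacian in the $n$ variables $(v,t)$. If $f$ has a local maximum at $e_n$, then $Lf\le0$.

**Lemma 2.** *For every compact $E\subset S$ and every $g\in SL(n,\mathbb R)$:*

*(i) $\displaystyle\nabla\,\sigma(T_p[E])=-\int_E(nx_nx-e_n)\,d\sigma$ and $\displaystyle L\,\sigma(T_p[E])=(n-2)\int_E(nx_n^2-1)\,d\sigma$;*

*(ii) $L\,\sigma(T_p^{-T}[E])=0$;*

*(iii) $L\,\|T_p\,g\|^2>0$.*

*Proof.* Fix $x\in S$, let $s=|x'|^2=1-x_n^2$, and set
$$P=|x'+x_nv|^2+t^2x_n^2,\qquad Q=t^2s+(x_n-v\cdot x')^2 .$$
Then
$$|T_px|^{-n}=t\,P^{-n/2},\qquad |T_p^{-T}x|^{-n}=t^{n-1}Q^{-n/2},\qquad |T_px|^2=t^{-2/n}P .$$
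At $p=e_n$ we have $P=Q=1$, and the derivatives are as follows.

| $u$ | $\nabla u$ | $\partial_tu$ | $\lvert\nabla u\rvert^2$ | $\Delta u$ | $Lu$ |
|---|---|---|---|---|---|
| $P$ | $2x_nx$ | $2x_n^2$ | $4x_n^2$ | $2nx_n^2$ | $4x_n^2$ |
| $Q$ | $(-2x_nx',\,2s)$ | $2s$ | $4s$ | $4s$ | $(8-2n)s$ |

When $u(e_n)=1$, the product and chain rules give
$$L(t^ku^\ell)=k(k-n+1)+2k\ell\,\partial_tu+\ell\,Lu+\ell(\ell-1)|\nabla u|^2 .$$
Substituting from the table, we get
$$
\begin{aligned}
L(t\,P^{-n/2})&=(2-n)-2nx_n^2-2nx_n^2+n(n+2)x_n^2=(n-2)(nx_n^2-1),\\
L(t^{n-1}Q^{-n/2})&=0-2n(n-1)s-n(4-n)s+n(n+2)s=0,\\
L(t^{-2/n}P)&=\tfrac2n\left(\tfrac2n+n-1\right)-\tfrac8nx_n^2+4x_n^2>0 .
\end{aligned}
$$
Also $\nabla(t\,P^{-n/2})=e_n-nx_nx$. Integrating over $E$ and using (2) proves (i) and (ii).

For (iii), note that $\|T_p\,g\|^2=\sum_i|T_p\,ge_i|^2$. This is a linear combination, with positive coefficients, of functions $|T_px|^2$ with $x\in S$. ∎

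## 3. Proof of the Theorem

Suppose that (1) fails. Since $\sigma$ is inner regular and $h$ is continuous, we may pass to subsets and assume that $A$ and $B$ are compact, with
$$h(\sigma(A))+\sigma(B)=1+2\gamma,\qquad\gamma>0 .$$
Each summand is at most $1$, so both sets have positive measure. By compactness, there is $\delta>0$ such that $|x\cdot y|\ge\delta$ for all $x\in A$ and $y\in B$.

Define a continuous function on $SL(n,\mathbb R)$ by
$$W(g)=h\big(\sigma(g[A])\big)+\sigma\big(g^{-T}[B]\big).$$
Then $W(I)=1+2\gamma$.

**Step 1: $\limsup W(g)\le1$ as $\|g\|\to\infty$.**

The eigenvalues of $gg^T$ have product $1$ and sum $\|g\|^2$. So the smallest is at most $1$, and the largest is at least $\|g\|^2/n$. Let $z$ and $w$ be unit eigenvectors for the smallest and largest eigenvalues, respectively. Then, for all $x$ and $y$,
$$|g^{-1}x|\ge|x\cdot z|,\qquad |g^Ty|\ge\frac{\|g\|}{\sqrt n}\,|y\cdot w| .$$

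Let $x\in g[A]$ and $y\in g^{-T}[B]$. The vectors $g^{-1}x$ and $g^Ty$ are positive multiples of points of $A$ and $B$, so
$$\delta\,|g^{-1}x|\,|g^Ty|\le|g^{-1}x\cdot g^Ty|=|x\cdot y|\le1 .$$
It follows that
$$|x\cdot z|\,|y\cdot w|\le\eta^2,\qquad\text{where }\ \eta=\left(\frac{\sqrt n}{\delta\|g\|}\right)^{1/2}.$$

Hence either $g[A]$ lies in the belt $\{|x\cdot z|\le\eta\}$, or $g^{-T}[B]$ lies in the belt $\{|y\cdot w|\le\eta\}$. The measure of such a belt depends only on $\eta$ and tends to $0$ as $\|g\|\to\infty$. So the smaller summand of $W(g)$ tends to $0$, while the other is at most $1$.

**Step 2: a perturbation of $W$ has a local maximum.**

By Step 1, we can choose $R>\|I\|$ such that $W(g)\le1+\gamma$ whenever $\|g\|=R$. Put $\varepsilon=\gamma/R^2$ and
$$F(g)=W(g)+\varepsilon\|g\|^2 .$$
Then $F(g)\le1+2\gamma<F(I)$ whenever $\|g\|=R$. So the maximum of $F$ on the compact set $\{g\in SL(n,\mathbb R):\|g\|\le R\}$ is attained at some $g_0$ with $\|g_0\|<R$.

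Let $E=g_0[A]$ and $D=g_0^{-T}[B]$, and put $a=\sigma(E)$. By (2), $a>0$. Also $a<1$, because $E$ is closed and misses every point orthogonal to a point of $D$.

The symmetric matrix
$$G=\int_E(nxx^T-I)\,d\sigma(x)$$
has trace zero, so its largest eigenvalue $\lambda$ is nonnegative. Replacing $g_0$ by $Ug_0$, where $U$ is a rotation, changes neither $F(g_0)$ nor $\|g_0\|$, and it replaces $G$ by $UGU^T$. We may therefore assume that $Ge_n=\lambda e_n$. This means that
$$\int_E(nx_nx-e_n)\,d\sigma=\lambda e_n,\qquad\text{and in particular}\qquad\int_E(nx_n^2-1)\,d\sigma=\lambda\ge0. \tag{3}$$

**Step 3: the second derivative test.**

The function
$$p\longmapsto F(T_p\,g_0)=h\big(\sigma(T_p[E])\big)+\sigma\big(T_p^{-T}[D]\big)+\varepsilon\|T_p\,g_0\|^2$$
is smooth near $p=e_n$ and has a local maximum there. Hence $L\,F(T_p\,g_0)\le0$.

On the other hand, by Lemma 2(i) and (3), the function $f(p)=\sigma(T_p[E])$ satisfies $|\nabla f|^2=\lambda^2$ and $Lf=(n-2)\lambda$. The chain rule gives $L(h\circ f)=h'(a)\,Lf+h''(a)\,|\nabla f|^2$. Therefore
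$$L\,F(T_p\,g_0)=\underbrace{(n-2)\lambda\,h'(a)+\lambda^2h''(a)}_{\ge0\text{ by Lemma 1}}\;+\;\underbrace{L\,\sigma\big(T_p^{-T}[D]\big)}_{=0\text{ by Lemma 2(ii)}}\;+\;\underbrace{\varepsilon\,L\,\|T_p\,g_0\|^2}_{>0\text{ by Lemma 2(iii)}}\;>\;0 .$$
This contradiction proves (1), and with it the Theorem and the Corollary. ∎

## References

[1] B. Bekker, O. Kuryatnikova, F. M. de Oliveira Filho and J. C. Vera, *Optimization hierarchies for distance-avoiding sets in compact spaces*, Trans. Amer. Math. Soc.

[2] D. Czifra, Á. Dúcz, M. Matolcsi, D. Varga and P. Zsámboki, *Improved bounds for the double cap conjecture*, arXiv:2605.28709 (2026).

[3] E. DeCorte, F. M. de Oliveira Filho and F. Vallentin, *Complete positivity and distance-avoiding sets*, Math. Program. 191 (2022), 487–558.

[4] E. DeCorte and O. Pikhurko, *Spherical sets avoiding a prescribed set of angles*, Int. Math. Res. Not. (2016); arXiv:1502.05030.

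[5] F. Gao, D. Hug and R. Schneider, *Intrinsic volumes and polar sets in spherical space*, Math. Notae 41 (2001/02), 159–176.

[6] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[7] A. Ibiapina, C. A. Gomes, A. Pio, S. Belo and E. Ferreira, *An orthogonality inequality in $\mathbb{RP}^{n-1}$ and the double-cap conjecture*, arXiv:2610.27523 (2026).

[8] G. Kalai, *Some old and new problems in combinatorial geometry I: around Borsuk's problem*, in Surveys in Combinatorics 2015, London Math. Soc. Lecture Note Ser. 424, Cambridge University Press, 2015, 147–174.

[9] H. S. Witsenhausen, *Spherical sets without orthogonal point pairs*, Amer. Math. Monthly 81 (1974), 1101–1102.
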